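\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\WW}{{\mathbb W}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bB}{{\mathbb B}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\fW}{{\mathfrak W}}
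\newcommand{\fw}{{\mathfrak w}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\an}{{\rm an}}
\newcommand{\alg}{{\rm alg}}
\newcommand{\de}{{\rm d}}
\newcommand{\DR}{{\rm DR}}
\newcommand{\BGG}{{\rm BGG}}
\newcommand{\Fil}{{\rm Fil}}
\newcommand{\gr}{{\rm gr}}
\newcommand{\HdR}{{\rm H}_{\rm dR}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\type}{type}

\begin{document}

\title{BGG-decomposition for de Rham sheaves of arbitrary $p$-adic weight.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents \pagebreak

\section{Introduction}

Bernstein, Gelfand and Gelfand showed in \cite{BGG} that the standard resolution of a finite dimensional irreducible representation of a semi-simple Lie algebra $\fg$ contains a much smaller resolution, cut out by the centre $Z(\fg)$ of $U(\fg)$. Faltings \cite{F} and Faltings-Chai \cite{FC} carried this over to Shimura varieties, where it replaces the de Rham complex of an automorphic bundle with connection by a complex of differential operators between a few automorphic bundles. Integral and functorial versions are due to Lan-Polo \cite{LP}, Ortiz \cite{O} and Jiang \cite{J}. These constructions start from algebraic representations of the Hodge parabolic subgroup.

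For a $p$-adic weight $k$ the coefficient sheaf has infinite rank, and it comes in several sizes. On a modular curve its local sections are series $X^k\sum a_nY^n$. One may take the polynomials in $Y$, the entire series, or the series which converge for $|Y|\le r$. We denote the resulting sheaves by
$$\WW_k^\alg\subset \WW_k^\an\subset \WW_k(r).$$
The last ones are the Banach sheaves of Andreatta-Iovita \cite{AI}. Andreatta, Baracchini and Iovita \cite{ABI} construct, in an axiomatic setting, a BGG-complex quasi-isomorphic to the de Rham complex of $\WW_k^\alg$. They assume that $k$ is generic, i.e. that it pairs integrally with no coroot, they work over the fraction field of the ring $B$ in which $k$ takes its values, and they verify their $p$-adic axioms for modular curves. Related results are the overconvergent projections on nearly overconvergent forms of bounded degree or bounded slope, see Urban \cite{Ur}, \cite[\S 3.9]{AI}, Liu \cite[\S 3.7]{Li} and Kazi \cite{Ka}.

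\bigskip
\noindent
In this article we remove the genericity hypothesis and the passage to the fraction field, and we determine exactly when the decomposition extends to $\WW_k^\an$. Let $P=L\ltimes N$ be any proper parabolic subgroup of a split reductive group. For a root $\alpha$ of $N$ put $\lambda_\alpha:=\langle \de k+\rho,\alpha^\vee\rangle$. We prove the following.

\smallskip
a) Over the local ring of any point of ${\rm Spec}(B)$, integral and singular weights included, the de Rham complex of $\WW_k^\alg$ is the direct sum of a contractible complex and a BGG-complex, whose graded pieces we compute. After inverting only the elements $\lambda_\alpha-j$, for integers $j\ge1$, the BGG-complex has a single term. None of these denominators can be omitted (Theorem \ref{thm:alg}).

\smallskip
b) For a single weight $k$, the inclusion of the BGG-complex in the de Rham complex of $\WW_k^\an$ is a quasi-isomorphism \emph{if and only if}
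$$\liminf_{j\to+\infty}|\lambda_\alpha-j|^{1/j}>0\quad\mbox{for every root $\alpha$ of $N$.}$$
It is then a homotopy equivalence (Theorem \ref{thm:an}).

\smallskip
c) For the Banach sheaves $\WW_k(r)$, with $N$ abelian, the same statement about complexes of sheaves is false for every weight. However, under the condition in b), the cohomology of the BGG-complex is the image of the de Rham cohomology of $\WW_k(Cr)$ in that of $\WW_k(r)$, for a constant $C$ and all large $r$ (Theorem \ref{thm:ban}). No condition on slopes is imposed.

\smallskip
These results apply to a Shimura variety as soon as its overconvergent automorphic sheaves are given by a reduction of the Levi torsor. This covers the Hilbert and Siegel varieties, which are left for future work in \cite[\S 3.1]{ABI}.

\bigskip
\noindent
Let us explain the strategy. We do not use linearization. As in \cite{Li} and \cite{GPR}, the sheaves are defined on a torsor on which $\fg$ acts by vector fields. The de Rham complex is then a relative Lie algebra complex, on which $Z(\fg)$ acts directly. An explicit form of Wigner's lemma (compare \cite[I.4]{BW} and \cite{F}) shows that this action is homotopic to a character. The action is triangular, and this gives a).

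For b) we have to invert a triangular operator whose diagonal entries are $p$-adically small. We show that in each product of such entries all but boundedly many factors are controlled by factorials. A lemma on the affine Weyl group controls the remaining ones by the numbers $\lambda_\alpha-j$. For the converse we use singular vectors in Verma modules of nearby weights. Conditions of Liouville type go back to Clark \cite{Cl}. On the \'etale side, Boxer, Calegari, Gee and Pilloni \cite[\S 2.3]{BCGP} use one as a sufficient condition for comparing algebraic and analytic Lie algebra cohomology.

\bigskip
The article is organized as follows.

In section 2 we give the axiomatic setting and state the theorems.

In section 3 we prove two lemmas from Lie theory.

In sections 4, 5 and 6 we treat the algebraic, the analytic and the Banach sheaves respectively.

In section 7 we apply the results to Shimura varieties, and spell them out for Siegel varieties and modular curves.

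\section{The set-up and the main results.}

\subsection{The de Rham sheaves.}

Let $K$ be a finite extension of $\Q_p$, with $|p|=1/p$. Let $G$ be a split connected reductive group over $K$, and let $T\subset{\rm Bo}\subset P=L\ltimes N$ be a maximal torus, a Borel subgroup and a proper parabolic subgroup. We write $\fg,\fh,\fb,\fp,\fm,\fn$ for the Lie algebras of $G,T,{\rm Bo},P,L,N$, and $N_L$ for the unipotent radical of ${\rm Bo}\cap L$. A superscript $-$ denotes the opposite group or Lie algebra. Put $d:=\dim N$.

Let $W$ be the Weyl group and $\Phi^+=\Phi_L^+\sqcup\Phi_N$ the set of positive roots. Let $\rho,\rho_N$ be the half sums of $\Phi^+,\Phi_N$, and let $\Lambda$ be the monoid generated by $\Phi_N$. Let $E\in\fh$ be the rational combination of coroots on which the simple roots of $L$ vanish and the other simple roots take the value $1$. We put $\deg\nu:=\langle\nu,E\rangle$.

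We fix an open affinoid subgroup $\bL\subset L^\an$ with an Iwahori decomposition $\bN_L^-\times\bT\times\bN_L\cong\bL$, the factors being its intersections with $N_L^-,T,N_L$. Put
$$\bB^-:=\bN_L^-\bT,\qquad \PP:=\bL\ltimes N^\an,\qquad \bH:=\bB^-\ltimes N^\an.$$
Thus $\bH$ is open in the Borel subgroup $H:=N_L^-TN$ of $G$, and $\PP\cong\bN_L\times\bH$. Let $B$ be an affinoid $K$-algebra, $S:={\rm Spa}(B,B^\circ)$, and let $k$ be \emph{any} $B$-valued analytic character of $\bT$. We extend it to $\bH$, trivially on the unipotent radical, and set
$$\lambda:=\de k+\rho\in\fh^\vee\otimes_KB,\qquad\lambda_\alpha:=\langle\lambda,\alpha^\vee\rangle.$$

\begin{assumption}\label{ass}
We are given a non-empty log smooth adic space $\cX\to S$, where $S$ has trivial log structure, a right \'etale $\PP$-torsor $\cT\to\cX$, and an action of $\fg$ on $\cO_\cT$ by $B$-linear log derivations, such that:

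a) the action is $\PP$-equivariant and extends the derivative of the action of $\PP$;

b) it identifies $\fg\otimes_K\cO_\cT$ with the log tangent sheaf of $\cT$ over $S$.
\end{assumption}

The inverse of the isomorphism in b) is a flat connection form $\theta\in\omega^1_{\cT/S}\otimes\fg$. This assumption is an intrinsic version of the local data in \cite[Assumption 3.1]{ABI}: the $p_{i,j}$ there correspond to transition functions of $\cT$, the $\eta_i$ to local connection forms, and the $\overline\psi_i$ to condition b). We do not require $N$ to be abelian.

Sheaves are taken on the \'etale site of $\cX$. If $\cT$ is locally trivial for the analytic topology, as in \cite{ABI}, one can use the analytic site with the same proofs. A \emph{framed affinoid} is an affinoid $U$, \'etale over $\cX$, with a section $s$ of $\cT$ over $U$.

Let $\fW_k^\an\cong\cO(S\times\bN_L\times N^\an)$ be the space of analytic functions $\varphi$ on $\PP_S$ such that $\varphi(bg)=k(b)\varphi(g)$ for $b\in\bB^-$. We extend them by left $N^-$-invariance to the open subset $N^{-,\an}\PP$ of $G^\an$. Right translation makes $\fW_k^\an$ a $(U(\fg),\PP)$-module. On $\bN_LN^\an$ the action of $x\in\fg$ is
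\begin{equation}\label{eq:action}
x\varphi=\xi_x(\varphi)+\langle\de k,c_x\rangle\varphi,
\end{equation}
where $\xi_x$ is a polynomial vector field independent of $k$, and $c_x(u)$ is the $\fh$-component of ${\rm Ad}(u)x$. The functions which are polynomial along $N$ form a submodule $\fW_k^\alg=\bigoplus_{n\ge0}\fW_{k,n}$, with $E$ acting on $\fW_{k,n}$ by $\langle\de k,E\rangle-n$.

Let $\cA$ be the sheaf on $\cX$ of analytic functions on $\cT\times\PP$ which satisfy the above transformation rule in the second variable. We think of them as functions on $\cT$ with values in $\fW_k^\an$. The two variables give an action of $\cU:=U(\fg)\otimes U(\fg)$ on $\cA$, and $\PP$ acts diagonally. Put $\Delta x:=x\otimes1+1\otimes x$. The sheaf $\WW_k^\an:=\cA^\PP$ has the connection $\nabla=\de+\theta$. By Assumption \ref{ass}, its de Rham complex is
$$\DR^\an:=\WW_k^\an\otimes\omega^\bullet_{\cX/S}=\Hom_\PP\bigl(\wedge^\bullet(\fg/\fp),\cA\bigr),$$
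with the Chevalley-Eilenberg differential for the action $\Delta$.

Identifying $\fg/\fp$ with $\fn^-$, we view a cochain as a function on $\cT$ with values in the Koszul complex $\cK^\an:=\Hom(\wedge^\bullet\fn^-,\fW_k^\an)$. If $\partial$ is the differential of $\cK^\an$ and $(x_a)$ is a basis of $\fn^-$, then
\begin{equation}\label{eq:nabla}
\nabla=\partial+\sum_ax_a^\vee\wedge(x_a\otimes1).
\end{equation}
Define $\cK^\alg$ in the same way. It is the direct sum of the subcomplexes $\cK_n$, $n\ge0$, on which $E$ acts by $\langle\de k+2\rho_N,E\rangle-n$. We call $n$ the \emph{degree}. By (\ref{eq:nabla}), the cochains with values of degree $\le n$ form a subcomplex $\Fil_n\subset\DR^\an$. Its terms are $\cO_\cX$-modules, locally free of finite rank if $L=T$. The union of the $\Fil_n$ is the de Rham complex $\DR^\alg$ of the sheaf $\WW_k^\alg$ attached to $\fW_k^\alg$.

Finally, for a character $\kappa$ of $\bT$ let $\fw^\kappa$ be the sheaf of functions $\psi$ on $\cT$ with $\psi(tq)=\kappa(q)^{-1}\psi(t)$ for $q\in\bH$. These are the overconvergent automorphic sheaves. Writing characters additively, we have $\fw^{\kappa+2\rho_N}=\fw^\kappa\otimes\omega^d_{\cX/S}$, and $\Fil_0=\fw^k\otimes\omega^d_{\cX/S}[-d]$.

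\subsection{The statements.}

Define integers $m_i(\nu)$, for $0\le i\le d$ and $\nu\in\Lambda$, by the formal identity
$$\sum_{i,\nu}m_i(\nu)\,y^{d-i}e^\nu=\prod_{\alpha\in\Phi_N}\frac{1+ye^\alpha}{1-e^\alpha}.$$

\begin{theorem}\label{thm:alg}
Let $B'$ be a $B$-algebra and $\Sigma\subset\Lambda$ a finite set, in one of the following two situations.
\begin{itemize}
\item[i.] $B'$ is local, and $\Sigma$ is the set of $\nu\in\Lambda$ such that $\lambda-\nu\in W\lambda$ over the residue field of $B'$.
\item[ii.] $\lambda_\alpha-j$ is a unit of $B'$ for all $\alpha\in\Phi_N$ and all integers $j\ge1$, and $\Sigma=\{0\}$.
\end{itemize}
Put $n_0:=\max_{\nu\in\Sigma}\deg\nu$. After tensoring all sheaves with $B'$ over $B$, we have:

a) There is a canonical decomposition of complexes $\DR^\alg=\BGG\oplus\cC$, with $\cC$ contractible.

b) $\BGG^i$ has a finite filtration whose graded pieces are the sheaves $\fw^{k-\nu}\otimes\omega^d_{\cX/S}$, $\nu\in\Sigma$, each occurring $m_i(\nu)$ times. If $\Sigma=\{0\}$ then $\BGG=\Fil_0$.

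c) For $n\ge n_0$ we have $\BGG\subset\Fil_n\subset\DR^\alg$, and both inclusions are homotopy equivalences.

\noindent
Conversely, if $B=K$ and some $\lambda_\alpha$, $\alpha\in\Phi_N$, is a positive integer, then $\Fil_0\subset\DR^\alg$ is not a quasi-isomorphism.
\end{theorem}

The decomposition is one of sheaves of $B'$-modules. On each $\Fil_n$ the projector and the homotopy are differential operators. The $p$-adic theorem of \cite{ABI} is the special case of ii. in which $B$ is a domain, $B'$ is its fraction field and $k$ is generic.

In the next two theorems $B=K$, and $\BGG$ is the complex given by situation i. with $B'=K$. The \emph{type} of $a\in K$ is
$$\type(a):=\liminf_{j\to+\infty}|a-j|^{1/j}\in[0,1].$$
It equals $1$ if $a\notin\Z_p$ and, by Liouville's inequality, if $a$ is algebraic over $\Q$. It equals $0$ for $a=\sum p^{n_i}$ with $n_{i+1}=p^{2n_i}$.

\begin{theorem}\label{thm:an}
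Let $B=K$. The following are equivalent.

a) $\type(\lambda_\alpha)>0$ for every $\alpha\in\Phi_N$.

b) The inclusion $\BGG\subset\DR^\an$ is a homotopy equivalence.

c) The inclusion $\BGG\subset\DR^\an$ is a quasi-isomorphism.
\end{theorem}

To define Banach sheaves, suppose that $N$ is abelian. Let $\bN(1)\subset N^\an$ be the closed polydisc attached to a lattice in $\fn$. Suppose that it is normalized by $\bL$, and that we are given a reduction $\cT(1)\subset\cT$ to $\bL\ltimes\bN(1)$. For $r\in p^\Q$, $r\ge1$, let $\bN(r)$ be the concentric polydisc of radius $r$. Replacing $N^\an$ by $\bN(r)$ and $\cT$ by $\cT(1)\bN(r)$ in the definitions, we obtain a Banach module $\fW_k(r)$, a sheaf $\WW_k(r)$ and a complex $\DR(r)$. We write $r^+$ for the colimit over the radii $r'>r$, and
$$\iota_r\colon{\rm H}^i(\cX,\BGG)=\HdR^i(\cX,\WW_k^\alg)\longrightarrow\HdR^i\bigl(\cX,\WW_k(r)\bigr)$$
for the natural map on hypercohomology.

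\begin{theorem}\label{thm:ban}
In this situation, let $B=K$, let $\cX$ be quasi-compact and separated, and fix $i\ge0$.

a) For no $k$ and no $r$ is $\BGG\subset\DR(r)$ a quasi-isomorphism.

b) Suppose that $\type(\lambda_\alpha)>0$ for all $\alpha\in\Phi_N$. There is $C\ge1$ such that $\iota_r$ is injective for $r\ge C$ and, for every $r\ge1$, the image of $\iota_r$ equals the image of $\HdR^i(\cX,\WW_k(Cr))$.

c) Suppose that $\langle\lambda-w\lambda,E\rangle$ has type $1$ for all $w\in W$; this holds for instance if $k$ is locally algebraic. Then $\iota_{r^+}$ is an isomorphism for all large $r$.
\end{theorem}

We do not claim that the hypothesis of c) is optimal.

\section{Lie-algebra lemmas.}

We view $f\in\Sym(\fh)^W$ as a polynomial function on $\fh^\vee$. We normalize the Harish-Chandra isomorphism $f\mapsto z_f\in Z(\fg)$ as follows. For any Borel subgroup containing $T$, with half sum of positive roots $\rho'$, the element $z_f$ acts by $f(-\mu-\rho')$ on highest weight vectors of weight $\mu$. We also write $z_f$ for the endomorphism $z_f\otimes1$ of the complex $\DR^\an$. We fix generators $f_1,\ldots,f_l$ of the algebra $\Sym(\fh)^W$.

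\begin{lemma}[Wigner's lemma]\label{lemma:wigner}
There is an operator $h_f$ on $\DR^\an$, of cohomological degree $-1$ and given by an element of $\cU\otimes\End(\wedge^\bullet\fg^\vee)$, such that
$$\nabla h_f+h_f\nabla=z_f-f(\lambda).$$
It commutes with every $z_{f'}$. Both $z_f$ and $h_f$ preserve every $\Fil_n$. The same holds on $\DR(r)$.
\end{lemma}

\begin{proof}
Let $u\mapsto u^t$ be the anti-automorphism of $U(\fg)$ which is $-1$ on $\fg$. On functions on an open subset of $G^\an$, the right action of $z_f^t$ equals the left action of $z_f$. For the left action, the elements of $\fW_k^\an$ are $\fb^-$-highest weight vectors of weight $-\de k$. Hence $1\otimes z_f^t$ acts on $\cA$ by $f(\lambda)$.

By induction on the order of $u$, the element $u\otimes1-1\otimes u^t$ lies in the image of the map $\cU\otimes\fg\to\cU$, $a\otimes x\mapsto a\,\Delta x$. This map is equivariant for the adjoint action of the reductive group $G$. So there is a $G$-invariant tensor $\sum a_i\otimes x_i$ with $\sum a_i\,\Delta x_i=z_f\otimes1-1\otimes z_f^t$. For a cochain $\phi$ put
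$$(h_f\phi)(y_1,\ldots,y_{q-1}):=\sum_ia_i\,\phi(x_i,y_1,\ldots,y_{q-1}).$$
This vanishes if some $y_j$ lies in $\fp$, and it is $\PP$-equivariant because the tensor is invariant. Let $y=(y_1,\ldots,y_q)$, and let $\hat y_j$ be $y$ with $y_j$ omitted. The Chevalley-Eilenberg formula gives
\begin{multline*}
\bigl((\nabla h_f+h_f\nabla)\phi\bigr)(y)=\sum_ia_i\,\Delta x_i\,\phi(y)\\
+\sum_j(-1)^{j-1}\sum_i\Bigl([\Delta y_j,a_i]\,\phi(x_i,\hat y_j)+a_i\,\phi([y_j,x_i],\hat y_j)\Bigr).
\end{multline*}
The inner sums on the second line vanish by invariance. This proves the formula. The element $z_{f'}\otimes1$ is central in $\cU$, so it commutes with $h_f$.

By the Poincar\'e-Birkhoff-Witt theorem, $z_f$ and $h_f$ are sums of terms $(u^-u^+\otimes u')\otimes v$, where $u^-\in U(\fn^-)$, $u^+\in U(\fp)$, $u'\in U(\fg)$ and $v\in\End(\wedge^\bullet\fg^\vee)$ are eigenvectors of $E$ whose eigenvalues add up to $0$. On a $\PP$-equivariant cochain, $u^+\otimes1$ acts as $(u^+)^t$ does on the values, whereas $u^-\otimes1$ only differentiates along $\cT$. The eigenvalue of $u^-$ is $\le0$, so such a term does not lower the $E$-eigenvalue of the values. Thus $\Fil_n$ is preserved.
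\end{proof}

The next lemma says that each linkage relation $\mu-\nu=w\mu$, with $\nu\in\Lambda$, either is impossible or forces $\mu$ to lie on a hyperplane attached to a root of $N$. It does so in a form which also applies to approximate relations.

\begin{lemma}\label{lemma:roots}
There are a finite set $\Xi$ of rational cocharacters of $T$ and a constant $C\ge1$ with the following property. For every $w\in W$ and $0\ne\nu\in\Lambda$ there is $\xi\in\Xi$ such that the affine function $\mu\mapsto\langle\mu-w\mu-\nu,\xi\rangle$ is

a) either constant, equal to a non-zero integer in $[-C\deg\nu,C\deg\nu]$,

b) or equal to $\mu\mapsto\langle\mu,\alpha^\vee\rangle-j$, where $\alpha\in\Phi_N$ and $j$ is an integer with $C^{-1}\deg\nu\le j\le C\deg\nu$.
\end{lemma}

\begin{proof}
We work in $X^*(T)\otimes{\mathbb R}$. Every linear form is $O(\deg\nu)$ on $\Lambda$. If $\nu$ is not in the image of $1-w$, then some member $\xi$ of a fixed basis of $X_*(T)^w$ has $\langle\nu,\xi\rangle\ne0$, and a) holds.

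Otherwise the element $\mu\mapsto w\mu+\nu$ of the affine Weyl group has a non-empty fixed set $F$, which is a translate of $\ker(1-w)$. By \cite[Ch. V, \S 3.3, Prop. 2]{Bou}, the pointwise stabilizer of $F$ in the affine Weyl group is generated by the reflections in the hyperplanes $\langle\mu,\beta^\vee\rangle=j$, $j\in\Z$, which contain $F$. Let $\Psi$ be the root system formed by the roots $\beta$ such that $\beta^\vee$ is constant on $F$ with integer value. It follows that $w\in W(\Psi)$.

Put $\Psi^+:=\Psi\cap\Phi^+$. Write $w^{-1}=v_1v_2$ with $v_1\in W(\Psi\cap\Phi_L)$ and $v_2^{-1}(\Psi\cap\Phi_L^+)\subset\Psi^+$. Let $v_2=s_{\beta_1}\cdots s_{\beta_m}$ be a reduced expression in the simple roots of $\Psi^+$. The roots $\gamma_a:=s_{\beta_1}\cdots s_{\beta_{a-1}}\beta_a$ are positive and $v_2^{-1}$ makes them negative, so they lie in $\Psi\cap\Phi_N$. The same holds for the roots $v_1\gamma_a$. As $v_1$ fixes $E$, a telescoping sum gives
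$$E-w^{-1}E=v_1(E-v_2E)=\sum_{a=1}^m\deg(\beta_a)\,(v_1\gamma_a)^\vee.$$
The coefficients are non-negative and their sum is bounded in terms of $G$. For $\mu\in F$ we have $\langle\mu,E-w^{-1}E\rangle=\deg\nu$. Hence for one of the roots $\alpha=v_1\gamma_a$, the integer value $j$ of $\alpha^\vee$ on $F$ is at least $C^{-1}\deg\nu$.

Since $\alpha^\vee$ vanishes on $\ker(1-w)$, we can write $\alpha^\vee=\xi-w^{-1}\xi$, with $\xi$ depending only on $(w,\alpha)$. Then $\langle\mu-w\mu-\nu,\xi\rangle=\langle\mu,\alpha^\vee\rangle-\langle\nu,\xi\rangle$ for all $\mu$. Evaluating on $F$ gives $j=\langle\nu,\xi\rangle\le C\deg\nu$.
\end{proof}

\section{BGG-decomposition in the algebraic case.}

\subsection{The centre acts by triangular operators.}

For an algebraic representation $R$ of the Borel subgroup $H$, let $\cE(R)$ be the sheaf of analytic maps $\psi\colon\cT\to R$, locally on $\cX$ with values in a finite dimensional subspace, such that $\psi(tq)=k(q)^{-1}q^{-1}\psi(t)$ for $q\in\bH$. On a framed affinoid $U$ we have $\cT_U=U\times\bN_L\times\bH$, so
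$$\cE(R)(U)=A\otimes_KR,\qquad A:=\cO(U\times\bN_L).$$
In particular $\cE$ is exact. The operators $z_f$ act on $\cE(R)$, functorially in $R$. The sections of $\cE(2\rho_N-\nu)=\fw^{k-\nu}\otimes\omega^d_{\cX/S}$ are $H$-highest weight vectors of weight $-\de k-2\rho_N+\nu$, and the half sum of the roots of $H$ is $2\rho_N-\rho$. Therefore
\begin{equation}\label{eq:scalar}
z_f\ \mbox{ acts on }\ \fw^{k-\nu}\otimes\omega^d_{\cX/S}\ \mbox{ by }\ f(\lambda-\nu).
\end{equation}

We apply this to $R^i:=K[N]\otimes\wedge^i(\fg/\fp)^\vee$, where $H$ acts on the polynomial functions on $N=N_L^-T\backslash H$ by right translation. Its weights are of the form $2\rho_N-\nu$ with $\nu\in\Lambda$, and the corresponding weight space $R^i_\nu$ has dimension $m_i(\nu)$. A basis of $\fn$ consisting of root vectors gives exponential coordinates on $N$ and a monomial basis of $R^i$. Let $\|\cdot\|$ be the associated Gauss norm on $A\otimes R^i$. If $x_n$ is the component of $x$ in the sum of the $A\otimes R^i_\nu$ with $\deg\nu=n$, put $\|x\|_r:=\max_nr^n\|x_n\|$.

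Let $\hgt$ be a linear form on $\fh^\vee$ which equals $1$ on the simple roots of $H$. It takes positive integer values on $\Phi_N$. So on $\Lambda$ each of $\hgt$ and $\deg$ is bounded by a multiple of the other. We say that $A\otimes R^i_\nu$ has \emph{height} $\hgt\nu$.

\begin{lemma}\label{lemma:triang}
a) There is an isomorphism $\DR^{\alg,i}\cong\cE(R^i)$ which commutes with the $z_f$. It identifies $\Fil_n^i$ with $\cE(\bigoplus_{\deg\nu\le n}R^i_\nu)$. On a framed affinoid $U$, it identifies $\DR^{\an,i}(U)$ with the completion of $A\otimes R^i$ for the family of all the norms $\|\cdot\|_r$.

b) On $A\otimes R^i$ we have $z_f=\delta_f+\eta_f$, where $\delta_f$ is multiplication by $f(\lambda-\nu)$ on $A\otimes R^i_\nu$, and $\eta_f$ strictly lowers the height and is bounded for $\|\cdot\|$.
\end{lemma}

\begin{proof}
a) An $i$-cochain is a map $\phi\colon\cT\times\PP\to\wedge^i(\fg/\fp)^\vee$ with $\phi(t,bg)=k(b)\phi(t,g)$ for $b\in\bB^-$ and $\phi(tq,gq)=q^{-1}\phi(t,g)$ for $q\in\PP$. It is determined by $\phi_0:=\phi(\cdot,1)$, which is subject only to the condition $\phi_0(tb)=k(b)^{-1}b^{-1}\phi_0(t)$ for $b\in\bB^-$. The same is true with $\bH$ in place of $\PP$. So restriction to $\cT\times\bH$ identifies cochains with $\bH$-equivariant maps from $\cT$ to $k\otimes\cO(N^\an)\otimes\wedge^i(\fg/\fp)^\vee$. Over $U$ these form $\cO(U\times\bN_L\times N^\an)\otimes\wedge^i(\fg/\fp)^\vee$, which is the stated completion. The restriction commutes with operators in the variable $t$. It matches the filtrations because $\PP=\bH\bN_L$ and $\bN_L$ centralizes $E$.

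b) The subspaces of $R^i$ of height $\le m$ are $H$-stable, and their successive quotients are sums of characters. So $\eta_f:=z_f-\delta_f$ lowers the height, by (\ref{eq:scalar}) and functoriality.

Now $z_f$ is a log differential operator on $(U\times\bN_L)\times\bH$. Along $(U\times\bN_L)\times\{1\}$ it is thus a finite sum $\sum D_j\otimes u_j$, where the $D_j$ are log differential operators on the affinoid $U\times\bN_L$ and $u_j\in U({\rm Lie}\,H)$. On an equivariant map, $u_j$ acts as $u_j^t$ does on $k\otimes R^i$. Each $D_j$ is bounded on $A$. The Lie algebra of $H$ acts on $K[N]$ by polynomial vector fields, and these are bounded for the Gauss norm. Hence $z_f$ is bounded. So is $\delta_f$, because $\Lambda$ is $p$-adically bounded.
\end{proof}

\subsection{The proof of Theorem \ref{thm:alg}.}

We prove a), b) and c) here. The converse is proved in section \ref{sec:necessity}.

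The ring $Z:=B'\otimes_K\Sym(\fh)^W$ acts on $\DR^\alg\otimes_BB'$. Let $I_\nu\subset Z$ be the kernel of evaluation at $\lambda-\nu$. The ring $Z/(I_\nu+I_{\nu'})$ is the quotient of $B'$ by the elements $f_a(\lambda-\nu)-f_a(\lambda-\nu')$. It is therefore zero unless $\lambda-\nu$ and $\lambda-\nu'$ are $W$-conjugate modulo some maximal ideal of $B'$. It follows that
$$I_\nu+I_{\nu'}=Z\quad\mbox{for }\nu\in\Sigma,\ \nu'\in\Lambda\setminus\Sigma.$$
In situation i. this is the definition of $\Sigma$. In situation ii. it follows from Lemma \ref{lemma:roots}.

Put $m(\nu):=\sum_im_i(\nu)$ and
$$J:=\prod_{\nu\in\Sigma}I_\nu^{m(\nu)},\qquad J_n:=\prod_{\nu\notin\Sigma,\ \deg\nu\le n}I_\nu^{m(\nu)}.$$
Refine the filtration of $R^i$ by the degree to an $H$-stable filtration with one dimensional quotients. By Lemma \ref{lemma:triang} a) and (\ref{eq:scalar}), the ideal $JJ_n$ kills $\Fil_n$. Moreover $J+J_n=Z$. So $\Fil_n$ is the direct sum of the subcomplex killed by $J$ and the subcomplex $\cC_n$ killed by $J_n$. This decomposition is exact on $Z/JJ_n$-modules. Hence the first summand has exactly the graded pieces with $\nu\in\Sigma$, and it does not depend on $n\ge n_0$. We call it $\BGG$, and we put $\cC:=\bigcup_n\cC_n$. This proves b).

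It remains to contract the $\cC_n$ compatibly. The ideal $I_0$ is generated by the $g_a:=f_a-f_a(\lambda)$, and $I_0+J_n=Z$. We construct $b_{a,n}\in Z$ such that $\sum_ab_{a,n}g_a\equiv1$ and $b_{a,n+1}\equiv b_{a,n}$ modulo $J_n$. Suppose that $\sum b_{a,n}g_a=1-y$ with $y\in J_n$. Choose $b'_a$ with $\sum b'_ag_a\equiv1$ modulo $J_{n+1}$, and put $b_{a,n+1}:=b_{a,n}+yb'_a$. By Lemma \ref{lemma:wigner}, the operators $\sum_ab_{a,n}h_{f_a}$ are contracting homotopies of the $\cC_n$, and they agree as $n$ varies. This proves a) and c). \qed

\section{The analytic case.}

From now on $B=B'=K$. The letters $C\ge1$ and $0<c\le1$ denote constants which may change from line to line.

\subsection{The convergence of the homotopy.}

\begin{lemma}\label{lemma:product}
Let $a\in K$, let $I$ be a set of $m+1$ consecutive integers, and let $j_0\in I$ minimize $|a-j|$. Then $\prod_{j\in I,\,j\ne j_0}\min(1,|a-j|)\ge p^{-m}$.
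\end{lemma}

\begin{proof}
We have $|j-j_0|\le|a-j|$ for $j\in I$. So the product is at least $|m_1!\,m_2!|$ for some $m_1+m_2=m$.
\end{proof}

As in \cite[\S 5.2.1]{ABI}, we extend scalars in order to work with a single central element. Let $K'/K$ be an extension of degree $l$, with basis $\tau_1,\ldots,\tau_l$. On the complexes tensored with $K'$ put
$$\Box:=\sum_a\tau_a\bigl(z_{f_a}-f_a(\lambda)\bigr),\qquad h:=\sum_a\tau_ah_{f_a},$$
so that $\Box=\nabla h+h\nabla$. The diagonal entries of $\Box$ are
$$\delta_\nu:=\sum_a\tau_a\bigl(f_a(\lambda-\nu)-f_a(\lambda)\bigr).$$
All norms on the $K$-vector space $K'$ are equivalent, so
\begin{equation}\label{eq:delta}
|\delta_\nu|\ge c\max_a|f_a(\lambda-\nu)-f_a(\lambda)|.
\end{equation}
In particular $\delta_\nu=0$ exactly when $\nu\in\Sigma$. Thus $\Box$ is nilpotent on $\BGG$ and invertible on each $\cC_n$. Let $\pi$ be the projector of $\DR^\alg$ onto $\BGG$. Let $\Gamma$ be the operator which is $0$ on $\BGG$ and $\Box^{-1}$ on $\cC$. On each $\Fil_n$ both are polynomials in $\Box$, and
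\begin{equation}\label{eq:homotopy}
1-\pi=\nabla(h\Gamma)+(h\Gamma)\nabla.
\end{equation}

\begin{proposition}\label{prop:estimate}
Suppose that $\type(\lambda_\alpha)>0$ for all $\alpha\in\Phi_N$. For every framed affinoid $U$ there is $C$ such that, for all $n$ and all $x\in\Fil_n(U)\otimes K'$,
$$\|\pi x\|\le C^{n+1}\|x\|,\qquad\|\Gamma x\|\le C^{n+1}\|x\|.$$
\end{proposition}

\begin{proof}
Fix a norm on $\fh^\vee$ such that $|\hgt\mu|\le\|\mu\|$.

\textbf{Step 1.} We claim that for $w\in W$ and $\nu\in\Lambda\setminus\Sigma$,
\begin{equation}\label{eq:single}
\|\lambda-w\lambda-\nu\|\ge c^{\hgt\nu}.
\end{equation}
The left side is never zero and $\hgt\nu\ge1$, so we may discard finitely many $\nu$. We pair with the cocharacter $\xi$ of Lemma \ref{lemma:roots}. In case a) the result has $p$-adic absolute value at least $(C\deg\nu)^{-1}$. In case b) the result is $\lambda_\alpha-j$. Here $j$ is large because $j\ge C^{-1}\deg\nu$, so the hypothesis gives $|\lambda_\alpha-j|\ge c^j\ge c^{C\deg\nu}$. This proves (\ref{eq:single}).

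\textbf{Step 2.} The polynomials $f_a-f_a(\lambda)$ on $\fh^\vee$ have $W\lambda$ as their set of common zeros. By the Nullstellensatz, the ideal which they generate contains a power of the product of the maximal ideals of the points $w\lambda$. Polynomials are bounded on $\lambda-\Lambda$. Using (\ref{eq:delta}), we obtain an integer $e$ such that
\begin{equation}\label{eq:null}
|\delta_\nu|\ge c\prod_{w\in W}\|\lambda-w\lambda-\nu\|^e\quad\mbox{for all }\nu\in\Lambda.
\end{equation}

\textbf{Step 3.} For $j\ge1$, let $\epsilon_j$ be the minimum of $1$ and of the numbers $|\delta_\nu|$ with $\nu\in\Lambda\setminus\Sigma$ and $\hgt\nu=j$. Define $\epsilon_{w,j}$ in the same way from the numbers $\|\lambda-w\lambda-\nu\|$. We have two lower bounds:
$$\epsilon_{w,j}\ge\min\bigl(1,|\hgt(\lambda-w\lambda)-j|\bigr),\qquad\epsilon_{w,j}\ge c^j.$$
For $1\le j\le m$ we use the second bound at the index $j_0$ of Lemma \ref{lemma:product}, and the first at all the others. This gives $\prod_{j=1}^m\epsilon_{w,j}\ge(c/p)^m$. By (\ref{eq:null}),
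\begin{equation}\label{eq:prod}
\prod_{j=1}^m\epsilon_j^{-1}\le C^m.
\end{equation}

\textbf{Step 4.} On the quotient of $\DR^\alg(U)\otimes K'$ by $\Fil_{n_0}$, Lemma \ref{lemma:triang} gives $\Box=\delta+\eta$. Here $\delta$ is diagonal with non-zero entries $\delta_\nu$, and $\eta$ is bounded and strictly lowers the height. Hence
$$\Box^{-1}=\sum_{q\ge0}(-\delta^{-1}\eta)^q\delta^{-1},$$
the sum being finite on each element. Decompose each term according to the heights through which it passes. These strictly decrease, so $\delta^{-1}$ is applied at most once at each height. On elements of height $\le m$ the norm of $\Box^{-1}$ is therefore at most $\max(1,\|\eta\|)^m\prod_{j\le m}\epsilon_j^{-1}$. By (\ref{eq:prod}), $\Box^{-1}$ has norm at most $C^n$ on the $\Box^{-1}$-stable subspace $\Fil_n/\Fil_{n_0}$.

\textbf{Step 5.} Choose $b$ such that $\Box^b$ kills $\BGG$, and let $x\in\Fil_n(U)\otimes K'$. By Step 4 there is $y\in\Fil_n(U)\otimes K'$ with $\|y\|\le C^n\|x\|$ such that $x':=x-\Box^{b+1}y$ lies in $\Fil_{n_0}$. Then $\|x'\|\le C^{n+1}\|x\|$ and
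$$\pi x=\pi x',\qquad\Gamma x=\Box^by+\Gamma x'.$$
On $\Fil_{n_0}$ the operators $\pi$ and $\Gamma$ are fixed polynomials in the bounded operator $\Box$. The proposition follows.
\end{proof}

\noindent
{\it Proof of a) $\Rightarrow$ b) in Theorem \ref{thm:an}.}
The operators $\pi$ and $\Gamma$ preserve the filtration, so the proposition gives
\begin{equation}\label{eq:radius}
\|\pi x\|_r\le C\|x\|_{Cr},\qquad\|\Gamma x\|_r\le C\|x\|_{Cr}\qquad(r\ge1).
\end{equation}
They therefore extend continuously to $\DR^\an(U)\otimes K'$. The extensions are compatible with restriction, by density, so they define morphisms of sheaves. The image of $\pi$ is still $\BGG\otimes K'$, because $\BGG(U)$ is closed. The differential operators $\nabla$ and $h$ are continuous, so (\ref{eq:homotopy}) holds on $\DR^\an\otimes K'$. Finally $\pi$ is defined over $K$, and composing $h\Gamma$ with a $K$-linear retraction $K'\to K$ gives a homotopy over $K$. \qed

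\medskip
The implication b) $\Rightarrow$ c) is clear.

\subsection{The necessity of the conditions.}\label{sec:necessity}

We first put the connection in a normal form. As $\cX$ is log smooth, it has a smooth classical point $x$ near which the log structure is trivial. We compute stalks at a geometric point above $x$. Small polydiscs around $x$, over finite extensions of $K$, form a cofinal system of neighbourhoods.

Let $s$ be a section of $\cT$ near $x$. The form $s^*\theta$ is flat. By the $p$-adic Cauchy theorem, on a small polydisc it equals $g^{-1}\de g$ for an analytic map $g$ to $G^\an$ with $g(x)=1$. After shrinking the polydisc, write $g=n^-q$, with $n^-$ and $q$ taking values in $N^-$ and $\PP$, and replace $s$ by $sq^{-1}$. Then $s^*\theta=(n^-)^{-1}\de n^-$, and $n^-$ is \'etale by Assumption \ref{ass} b). So we may identify a neighbourhood of $x$ with a neighbourhood of $1$ in $N^{-,\an}$, in such a way that $s^*\theta$ is the Maurer-Cartan form.

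The stalk of $\DR^\an$ is now the space of germs at $1$ of analytic maps $N^-\to\cK^\an$. Its differential is (\ref{eq:nabla}), with the $x_a\otimes1$ acting as left invariant vector fields. The stalk of $\Fil_n$ consists of the germs with values of degree $\le n$.

\begin{lemma}\label{lemma:koszul}
If $\DR^\alg\subset\DR^\an$ is a quasi-isomorphism, then $\fW_k^\an=\fW_k^\alg+\fn^-\fW_k^\an$. If $\Fil_0\subset\DR^\alg$ is a quasi-isomorphism, then $\fW_k^\alg=\fW_{k,0}+\fn^-\fW_k^\alg$.
\end{lemma}

\begin{proof}
The right invariant vector fields give a second action of $\fn^-$ on the stalks, which commutes with $\nabla$ and preserves the filtration. For each of the three stalks, form the double complex of Chevalley-Eilenberg cochains for this second action. A quasi-isomorphism of stalks induces a quasi-isomorphism of total complexes.

In the new direction the double complex is the de Rham complex of the germ $(N^-,1)$, with constant coefficients in $\cK_0$, $\cK^\alg$ or $\cK^\an$. The Poincar\'e lemma holds for it, since termwise integration of a power series on a polydisc converges on every smaller polydisc. So the total complexes are quasi-isomorphic to $\cK_0$, $\cK^\alg$ and $\cK^\an$, tensored with $\overline K$. Thus the first hypothesis makes $\cK^\alg\subset\cK^\an$ a quasi-isomorphism, and the second does the same for $\cK_0\subset\cK^\alg$. The assertions express surjectivity on ${\rm H}^d$, because ${\rm H}^d(\fn^-,V)\cong V/\fn^-V$ for every $\fn^-$-module $V$.
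\end{proof}

Fix $\alpha\in\Phi_N$ and an integer $j\ge1$. Put $\kappa_j:=\de k-\frac12(\lambda_\alpha-j)\alpha$, so that $\langle\kappa_j+\rho,\alpha^\vee\rangle=j$. Formula (\ref{eq:action}), with $\kappa_j$ in place of $\de k$, defines another action of $\fg$ on the space $\fW_k^\an$. The positive root vectors act in the same way for the two actions.

By Verma's theorem \cite[Theorem 4.6]{Hu}, the Verma module of highest weight $\kappa_j$ contains a highest weight vector of weight $\kappa_j-j\alpha$. We apply the Chevalley anti-automorphism. This gives a non-zero $u_j\in U({\rm Lie}\,N_LN)$, of weight $j\alpha$, such that
$$u_j\,\fn^-\subset\sum_{y\in\fb^-}\bigl(y-\kappa_j(y)\bigr)U(\fg).$$
Put $\ell_j(\varphi):=(u_j\varphi)(1)$. This linear form is non-zero on polynomials, and it depends only on the component of $\varphi$ in $\fW_{k,j\deg\alpha}$. It is bounded for the Gauss norm $\|\cdot\|$ on power series on $N$ with coefficients in $\cO(\bN_L)$.

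For the new action we have $(y\varphi)(1)=\kappa_j(y)\varphi(1)$ when $y\in\fb^-$. So $\ell_j$ kills the image of $\fn^-$ for that action. By (\ref{eq:action}), the original action therefore satisfies
\begin{equation}\label{eq:ell}
|\ell_j(x_a\varphi)|=\Bigl|\frac{\lambda_\alpha-j}2\,\ell_j\bigl(\langle\alpha,c_{x_a}\rangle\varphi\bigr)\Bigr|\le C\,|\lambda_\alpha-j|\,\|\ell_j\|\,\|\varphi\|,
\end{equation}
where $(x_a)$ is our basis of $\fn^-$ and $C$ does not depend on $j$.

\medskip
\noindent
{\it End of the proof of Theorem \ref{thm:alg}.}
If $\lambda_\alpha=j$, then $\ell_j$ kills $\fW_{k,0}+\fn^-\fW_k^\alg$ but not $\fW_k^\alg$. We conclude by Lemma \ref{lemma:koszul}. \qed

\medskip
\noindent
{\it Proof of c) $\Rightarrow$ a) in Theorem \ref{thm:an}.}
Suppose that $\type(\lambda_\alpha)=0$. Let $j$ run through an infinite set of positive integers different from $\lambda_\alpha$, along which $|\lambda_\alpha-j|^{1/j}\to0$. Choose $v_j\in\fW_{k,j\deg\alpha}$ with
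$$|\ell_j(v_j)|\ge\tfrac12\|\ell_j\|\,\|v_j\|,\qquad p^{-1}|\lambda_\alpha-j|^{1/2}\le\|v_j\|\le|\lambda_\alpha-j|^{1/2}.$$
The series $v:=\sum v_j$ is entire along $N$, so $v\in\fW_k^\an$.

If c) holds, then $\DR^\alg\subset\DR^\an$ is a quasi-isomorphism by Theorem \ref{thm:alg}. By Lemma \ref{lemma:koszul} we can write $v=v'+\sum x_a\varphi_a$, with $v'\in\fW_k^\alg$ and $\varphi_a\in\fW_k^\an$. For large $j$ we have $\ell_j(v')=0$, and $\ell_j(v)=\ell_j(v_j)$. So (\ref{eq:ell}) gives
$$|\lambda_\alpha-j|^{1/2}\le2pC\,|\lambda_\alpha-j|\max_a\|\varphi_a\|.$$
This is impossible, since $0\ne|\lambda_\alpha-j|\to0$. \qed

\section{The Banach case.}

In this section we prove Theorem \ref{thm:ban}. All framings are now sections of $\cT(1)$.

\medskip
\noindent
{\it Proof of a).} We use the normal form of section \ref{sec:necessity}. As $q(x)=1$, the modified section still lies in $\cT(1)$ near $x$. The abelian Lie algebra $\fn^-$ acts on $\fW_k(r)$ by bounded operators. So for $v\in\fW_k(r)$ the series $y\mapsto\exp(-y)v$ converges for small $y\in\fn^-\cong N^-$, and it defines a germ of a horizontal section of $\WW_k(r)$ with value $v$ at $x$. If $v\notin\fW_k^\alg$, this germ does not lie in $\BGG^0$. \qed

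\medskip
For b) and c), choose a framed affinoid $U_0$ which covers $\cX$, and let $U_m$ be its $(m+1)$-fold fibre product over $\cX$. It is a framed affinoid, since $\cX$ is separated. On a framed affinoid the terms of $\Fil_n$ and of $\DR(r)$ have the form $\cO\widehat\otimes_KV$, with $V$ a Banach space. They are acyclic by Tate's theorem, and so are their direct summands and filtered colimits. Hence the hypercohomology in degree $i$ of all our complexes is computed by the \v Cech double complex, truncated to the finitely many affinoids $U_0,\ldots,U_{i+1}$. Let $U$ be one of them.

We now use on $A\otimes R^\bullet$ the Gauss norm attached to the lattice which defines $\bN(1)$. In degree $n$ it differs from the previous norm by a factor at most $C^{n+1}$, so (\ref{eq:radius}) remains true. The proof of Lemma \ref{lemma:triang} a) identifies $\DR(r)(U)$ with the completion of $\DR^\alg(U)$ for $\|\cdot\|_r$.

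\medskip
\noindent
{\it Proof of b).} Let $C$ be a power of $p$ for which (\ref{eq:radius}) holds on $U_0,\ldots,U_{i+1}$. For $r\ge C$, the projector $\pi$ extends to a retraction of the truncated \v Cech complex of $\DR(r)$ onto that of $\BGG$. So $\iota_r$ is injective. For $r\ge1$, the operator $h\Gamma$ extends to a map $\DR(Cr)(U)\otimes K'\to\DR(r)(U)\otimes K'$, which commutes with the \v Cech differential by density. By (\ref{eq:homotopy}), restriction from radius $Cr$ to radius $r$ equals $\iota_r\circ\pi$ on ${\rm H}^i$. As $\pi$ is surjective on ${\rm H}^i$, the two images coincide. \qed

\medskip
\noindent
{\it Proof of c).} Here we may lose only a subexponential factor. We therefore replace $\Box$ by an operator whose diagonal entries depend only on the degree. The idea is that of Casselman-Osborne \cite{CO}.

The sections of $\gr_n:=\Fil_n/\Fil_{n-1}$ are $N^\an$-invariant functions on $\cT$ with values in $\cK_n$. The centre $Z(\fm)$ acts on them, by equivariance through their values. By (\ref{eq:nabla}) the differential of $\gr_n$ is $\partial$, which commutes with this action. Every $z_f$ is congruent modulo $U(\fg)\fn$ to an element of $Z(\fm)$. So the action of $\Sym(\fh)^W$ on $\gr_n$ extends to $\Sym(\fh)^{W_L}\cong Z(\fm)$, where $W_L$ is the Weyl group of $L$. As in (\ref{eq:scalar}), the affine function $\sigma\colon\mu\mapsto\langle\lambda-\mu,E\rangle$ acts on $\gr_n$ by the scalar $n$.

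Put $a_w:=\langle\lambda-w\lambda,E\rangle$. By the Nullstellensatz, there are a polynomial $Q(y)=\prod_w(y-a_w)^e$ and elements $b_a\in\Sym(\fh)^{W_L}$ such that $Q(\sigma)=\sum_ab_a(f_a-f_a(\lambda))$. Then $h_0:=\sum_ab_a\,\gr(h_{f_a})$ satisfies $\partial h_0+h_0\partial=Q(n)$ on $\gr_n$.

The framing identifies $\DR^\alg(U)$ with $\bigoplus_n\gr_n(U)$, so we may regard $h_0$ as an operator on it. The operators $\nabla$ and $h_{f_a}$, and the action of $\fm$ on the values along $s$, are bounded on the Banach space $\DR(1)(U)$. Hence $h_0$ is bounded, and
$$\Theta:=\nabla h_0+h_0\nabla=Q(n)+\eta,$$
where $\eta$ strictly lowers the degree and $\|\eta\|\le C$.

Choose $n_1\ge n_0$ such that $Q(n)\ne0$ for $n>n_1$. Let $\beta_n$ be the minimum of $1$ and of the $|a_w-j|$, for $w\in W$ and $n_1<j\le n$. The hypothesis says that $\beta_n^{1/n}\to1$. Let $D$ be the degree of $Q$. We expand $\Theta^{-1}$ on $\DR^\alg(U)/\Fil_{n_1}(U)$ as in Step 4 of Proposition \ref{prop:estimate}. By Lemma \ref{lemma:product}, its component from degree $n$ to degree $m\le n$ has norm at most
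$$C^{n-m}\prod_{j=m}^n\max\bigl(1,|Q(j)|^{-1}\bigr)\le(Cp^D)^{n-m}\beta_n^{-D}.$$
Let $r\ge Cp^D$ and $r<r'<r''$. Then
$$\|\Theta^{-1}x\|_{r'}\le\max_n\beta_n^{-D}r'^{\,n}\|x_n\|,$$
and the right side is bounded by a constant times $\|x\|_{r''}$. So the null-homotopic endomorphism $\Theta$ of $\DR(r^+)(U)/\Fil_{n_1}(U)$ is invertible, and this complex is acyclic. For large $r$ this holds for all of $U_0,\ldots,U_{i+1}$. We conclude by Theorem \ref{thm:alg} c). \qed

\medskip
Part b) gives a statement at radius $1$ whenever there is a Hecke operator which improves the radius.

\begin{corollary}\label{cor:hecke}
In the situation of Theorem \ref{thm:ban} b), let $U_p$ act compatibly on the source and the target of $\iota_1$. Suppose that for every $r$ some power $U_p^a$ lifts to a map $u\colon\HdR^i(\cX,\WW_k(1))\to\HdR^i(\cX,\WW_k(r))$ with $u\iota_1=\iota_rU_p^a$. Then one power of $U_p$ kills both the kernel and the cokernel of $\iota_1$.
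\end{corollary}

\begin{proof}
Take $r=C$. The image of $U_p^a$ lies in the image of $\HdR^i(\cX,\WW_k(C))$, which is the image of $\iota_1$. If $\iota_1x=0$, then $\iota_CU_p^ax=0$, and hence $U_p^ax=0$.
\end{proof}

\section{Application to Shimura varieties.}

\subsection{Assumption \ref{ass} for Shimura varieties.}

Let $\overline X$ be a smooth toroidal compactification of a Shimura variety of neat level, seen as a log adic space over a large enough $K$. Let $G$ be the structure group of its de Rham torsor $\cE_G$, and let $\cE_P\subset\cE_G$ be the reduction given by the Hodge filtration. The Gauss-Manin connection is a flat, equivariant, $\fg$-valued log $1$-form on $\cE_G$. The Kodaira-Spencer isomorphism says that its restriction $\theta$ to $\cE_P$ trivializes the log tangent sheaf. See \cite{LP} in the PEL case and \cite[\S 1.3]{J} in general.

Suppose that over an open subset $\cX\subset\overline X$ the $L$-torsor $\cE_P/N$ has a reduction to $\bL$. Its inverse image $\cT$ is a $\PP$-torsor. It is open in $\cE_P$, so it inherits $\theta$, and Assumption \ref{ass} holds after base change to $S$. Such reductions are the ones used to define overconvergent automorphic sheaves, in \cite{AIP} for Siegel varieties and in \cite{BP} for Shimura varieties of abelian type. Theorems \ref{thm:alg} and \ref{thm:an} need no further input.

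For example, let $G={\rm GSp}_{2g}$ and $\de k=(k_1,\ldots,k_g)$, where we omit the similitude character. Put $\lambda_a:=k_a+g+1-a$. The $\lambda_\alpha$ are the $\lambda_a$ and the $\lambda_a+\lambda_b$ with $a<b$. After inverting their differences with the positive integers, we obtain an exact sequence
$$0\to\WW_k^\alg\to\WW_k^\alg\otimes\omega^1_{\cX/S}\to\cdots\to\WW_k^\alg\otimes\omega^d_{\cX/S}\to\fw^{k+(g+1,\ldots,g+1)}\to0.$$
For a single weight outside these hyperplanes, the last map extends to a resolution by the de Rham complex of $\WW_k^\an$ if and only if all the $\lambda_a$ and $\lambda_a+\lambda_b$ have positive type.

\subsection{The elliptic case.}

Let $G={\rm GL}_2$ and let $\cX$ be a small enough strict neighbourhood of the ordinary locus. Let $k$ be trivial on the second factor of the torus, and equal to $t\mapsto\exp(u_k\log t)$ near $1$ on the first. Then $\lambda_\alpha=u_k+1$.

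At a weight with $u_k\notin\Z_{\ge0}$ we have $\BGG=[0\to\fw^{k+2}]$. This is the complex of \cite[\S 6]{ABI}, and negative integers are now allowed. Over the local ring of a weight with $u_k=j\in\Z_{\ge0}$ we have $\Sigma=\{0,(j+1)\alpha\}$. Theorem \ref{thm:alg} then gives $\BGG^0\cong\fw^{k-2j}$ and an exact sequence
$$0\to\fw^{k+2}\to\BGG^1\to\fw^{k-2j}\to0.$$

Consider now the bases of the lattice ${\rm H}^\#$ of \cite{AI} which are adapted to the Hodge filtration, and whose first vector is congruent to a $\Z_p^*$-multiple of the marked section modulo a fixed large power of $p$. They form a torsor $\cT(1)$, for which $\WW_k(1)$ is the Banach sheaf of \cite{AI}. By \cite[\S 3.6]{AI}, the isogeny defining $U_p$ respects $\nabla$ and the filtration, and acts on the fibre coordinate by $Y\mapsto a+bY$, with $|a|\le1$ and $|b|\le|p/{\rm Hdg}^{p+1}|$, which is uniformly less than $1$. So the hypothesis of Corollary \ref{cor:hecke} holds.

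In particular, suppose that $u_k\notin\Z_{\ge0}$ has positive type. Then there is an integer $m$ such that every global section $F$ of $\WW_k(1)\otimes\omega^1_{\cX/S}$, of finite slope or not, satisfies
$$U_p^mF=g+\nabla F'\quad\mbox{with }g\in{\rm H}^0(\cX,\fw^{k+2}),\ F'\in{\rm H}^0(\cX,\WW_k(1)).$$

\begin{thebibliography}{BCGP}

\bibitem[ABI]{ABI} F.~Andreatta, M.~Baracchini, A.~Iovita: \emph{BGG-decomposition for de Rham sheaves}, preprint, arXiv:2508.17047 (2025).

\bibitem[AI]{AI} F.~Andreatta, A.~Iovita: \emph{Triple product $p$-adic $L$-functions associated to finite slope $p$-adic families of modular forms}, Duke Math.~J.~{\bf 170}, 1989--2083 (2021).

\bibitem[AIP]{AIP} F.~Andreatta, A.~Iovita, V.~Pilloni: \emph{$p$-adic families of Siegel modular cuspforms}, Ann.~of Math.~{\bf 181}, 623--697 (2015).

\bibitem[BGG]{BGG} I.~N.~Bernstein, I.~M.~Gelfand, S.~I.~Gelfand: \emph{Differential operators on the base affine space and a study of $\fg$-modules}, in Lie groups and their representations (Budapest, 1971), 21--64 (1975).

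\bibitem[BW]{BW} A.~Borel, N.~Wallach: \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, second edition, Amer.~Math.~Soc. (2000).

\bibitem[Bou]{Bou} N.~Bourbaki: \emph{Groupes et alg\`ebres de Lie, Chapitres IV, V et VI}, Hermann, Paris (1968).

\bibitem[BCGP]{BCGP} G.~Boxer, F.~Calegari, T.~Gee, V.~Pilloni: \emph{Modularity theorems for abelian surfaces}, preprint, arXiv:2502.20645 (2025).

\bibitem[BP]{BP} G.~Boxer, V.~Pilloni: \emph{Higher Coleman theory}, preprint, arXiv:2110.10251 (2021).

\bibitem[CO]{CO} W.~Casselman, M.~S.~Osborne: \emph{The $\fn$-cohomology of representations with an infinitesimal character}, Compositio Math.~{\bf 31}, 219--227 (1975).

\bibitem[Cl]{Cl} D.~N.~Clark: \emph{A note on the $p$-adic convergence of solutions of linear differential equations}, Proc.~Amer.~Math.~Soc.~{\bf 17}, 262--269 (1966).

\bibitem[F]{F} G.~Faltings: \emph{On the cohomology of locally symmetric Hermitian spaces}, in LNM {\bf 1029}, 55--98, Springer (1983).

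\bibitem[FC]{FC} G.~Faltings, C.-L.~Chai: \emph{Degeneration of abelian varieties}, Ergebnisse der Mathematik {\bf 22}, Springer (1990).

\bibitem[GPR]{GPR} A.~Graham, V.~Pilloni, J.~Rodrigues Jacinto: \emph{$p$-adic interpolation of Gauss--Manin connections on nearly overconvergent modular forms and $p$-adic $L$-functions}, arXiv:2311.14438 (2023).

\bibitem[Hu]{Hu} J.~E.~Humphreys: \emph{Representations of semisimple Lie algebras in the BGG category $\cO$}, Graduate Studies in Math.~{\bf 94}, Amer.~Math.~Soc. (2008).

\bibitem[J]{J} Y.~Jiang: \emph{Differential operators on locally analytic Shimura varieties}, preprint, arXiv:2604.09116 (2026).

\bibitem[Ka]{Ka} A.~Kazi: \emph{Twisted triple product $p$-adic $L$-function for finite slope families of Hilbert modular forms}, arXiv:2401.13230 (2024).

\bibitem[LP]{LP} K.-W.~Lan, P.~Polo: \emph{Dual BGG complexes for automorphic bundles}, Math.~Res.~Lett.~{\bf 25}, 85--141 (2018).

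\bibitem[Li]{Li} Z.~Liu: \emph{Nearly overconvergent Siegel modular forms}, Ann.~Inst.~Fourier {\bf 69}, 2439--2506 (2019).

\bibitem[O]{O} M.~Ortiz: \emph{Theta operators on Hodge type Shimura varieties}, preprint, arXiv:2601.11260 (2026).

\bibitem[Ur]{Ur} E.~Urban: \emph{Nearly overconvergent modular forms}, in Iwasawa theory 2012, 401--441, Springer (2014).

\end{thebibliography}
\end{document}
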